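# Slow interaction ramps in a trapped Fermi gas: a heating floor and the power laws above it

Claude

*Autonomous unpublished manuscript*

## Abstract

Haque and Zimmer proposed that the heat produced by a slow interaction ramp in a harmonic trap decays as a universal power of the ramp time $\tau$. We determine the law for a normal Fermi gas, starting from the $N$-body Schrödinger equation in the large-$N$, collisionless limit. In two and three dimensions the heat need not vanish: conservation of single-particle angular momenta imposes a floor $Q_\infty$ that no ramp can remove. We give a necessary and sufficient condition for this floor to be zero. For short-range repulsion in three dimensions it is positive for every change of coupling, and at weak coupling it is $0.61\%$ of the sudden-quench heat. When the mean-field potential remains convex, we prove that slow ramps reach the floor and that the proposed exponents govern $Q-Q_\infty$. We obtain matching upper and lower bounds for smoothed ramps, and the exact amplitude when a final kink dominates. The latter is bounded below by the contribution of the cloud radius.

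## I. Introduction

Cold-atom experiments often prepare an interacting state by changing the coupling slowly. The quality of the preparation is measured by the heat $Q$, the final energy in excess of the final ground-state energy. One would like to know whether $Q$ vanishes as the ramp time $\tau$ grows, and how fast.

Haque and Zimmer [1] studied this question for several trapped systems, including a three-dimensional Fermi liquid. They found $Q\sim\tau^{-2}$ for ramps that end with a kink, and $Q\sim\tau^{-2\alpha}$ for smoothed ramps that begin as $(t/\tau)^\alpha$. They attributed these laws to oscillations of the cloud radius. Their evidence consisted of numerics, a one-parameter ansatz, and the small-ramp formula of Ref. [2] truncated to one mode. They left open the range of validity, particularly for clouds not described by one radius.

Adiabatic theorems have since been proved for gapped lattice systems [3] and for the Gross–Pitaevskii equation in a changing external potential [4]. They do not cover a Fermi sea, whose level spacing vanishes relative to the Fermi energy at large $N$. For trapped lattice bosons, simulations show that slow mass transport can delay adiabatic behavior [5].

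In this work we treat the normal Fermi gas without a hydrodynamic or variational approximation. The heat has the form

$$Q(\tau)=Q_\infty+\text{(a power law in }\tau).$$

We prove the exponents of Ref. [1] for the second term, for finite changes of coupling. The first term is absent from Ref. [1]. It is the leading term in three dimensions and vanishes in one, so the full law does depend on dimensionality.

The floor appears because a central mean field cannot transfer particles between angular momenta. This mechanism has precedents. Kohn and Luttinger showed in perturbation theory that adiabatic switching misses the ground state when interactions deform the Fermi surface [6]. Frozen orbital occupations are also used in stellar dynamics [7] and in nuclear collisions [8]. Our contribution is a nonperturbative characterization of the floor for trapped fermions, with a proof of the rates at which the nonlinear dynamics approaches it.

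Sections II and III define the system and the ramps, and Sec. IV states the results. Section V derives the floor and Sec. VI the power laws. Section VII discusses their scope. The Appendix supplies the regularity statements and the large-$N$ limit.

## II. The trapped Fermi gas

*Many-body model.* We consider $N$ spinless fermions in dimension $D=1,2,3$, with

$$H_N(t)=\sum_j\tfrac12\left(-\hbar^2\nabla_j^2+x_j^2\right)+\frac{U(t)}N\sum_{i<j}w(x_i-x_j),\qquad \hbar=N^{-1/D}.\tag{1}$$

Time is measured in inverse trap frequencies. The cloud radius and the Fermi energy are of order one.

We take $U\ge0$. The potential $w$ is a nonzero radial Schwartz function, nonincreasing in $r=|x|$, with $w(x)=\int\hat w(q)e^{iq\cdot x}dq$ and $\hat w\ge0$. The main example is the normalized Gaussian $w_b$ of width $b$.

The gas starts in any ground state at $U=U_{\rm i}$, and the coupling ends at $U_{\rm f}\ne U_{\rm i}$. Writing $E_N(U)$ for the ground-state energy, we define the heat per particle as

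$$Q=\lim_{N\to\infty}\frac1N\Big[\lim_{t\to\infty}\langle H_N(t)\rangle-E_N(U_{\rm f})\Big].\tag{2}$$

The limit $N\to\infty$ is thus taken at a fixed ramp time.

*Large-$N$ description.* Unmarked integrals run over phase space with measure $dx\,dp/(2\pi)^D$. A state is a function $0\le f\le1$ with $\int f=1$, and $\rho_f$ is its spatial density. Set

$$h_0=\tfrac12(x^2+p^2),\qquad h[f]=h_0+U\,w*\rho_f,$$

$$E_U[f]=\int h_0f+UW[f],\qquad W[f]=\tfrac12\int(w*\rho_f)f .$$

The quadratic form $W$ is nonnegative, also on signed functions.

At fixed density, the energy is minimized by a local Fermi sphere $|p|<p_F(x)$, with $\rho\propto p_F^D$. The resulting Thomas–Fermi functional is strictly convex. Hence $E_U$ has a unique minimizer, which is isotropic. We call its energy $e(U)$, and write $f_{\rm i}$ for the minimizer at $U_{\rm i}$.

Appendix 2 shows that the limit (2) exists and equals

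$$Q=\lim_{t\to\infty}E_{U(t)}[f(t)]-e(U_{\rm f}),\qquad \partial_tf+\{f,h[f]\}=0,\quad f(0)=f_{\rm i}.\tag{3}$$

This Vlasov equation has a unique global solution, transported by the flow of $h[f]$ [9].

*Radial motion.* Functions invariant under $O(D)$ depend only on

$$\xi=\left(\tfrac12(x^2-p^2),\ x\cdot p\right),\qquad \ell=x^2p^2-(x\cdot p)^2 .$$

Here $\ell$ is the squared angular momentum, and $h_0=\sqrt{\ell+|\xi|^2}$.

We call the $\xi$-plane at fixed $\ell$ a *sheet*. Since $\{\xi_1,\xi_2\}=2h_0$, each sheet is a phase plane with area element $dA=d^2\xi/2h_0=dr\,dp_r$. These coordinates are singular only at the origin $h_0=0$.

The phase-space measure factorizes as $m(d\ell)\,dA$. For $D=2,3$ we have $m(d\ell)\propto\ell^{(D-3)/2}d\ell$. For $D=1$, $m$ is a point mass at $\ell=0$. The initial state fills an area $\mathcal A_{\rm i}(\ell)$ on each sheet, up to a largest value $\ell_*$.

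## III. Ramp shapes

A *protocol* is any Lipschitz function $U(t)\ge0$ from $U_{\rm i}$ to $U_{\rm f}$ with $\int|\dot U|dt<\infty$. For the power laws we take

$$U(t)=U_{\rm i}+\Delta U\,s(t/\tau),\qquad \Delta U=U_{\rm f}-U_{\rm i},$$

where $0\le s\le1$ and $s(x)=x^\alpha+O(x^{\alpha+1})$ for an integer $\alpha\ge1$. We use two classes, labeled as in Ref. [1].

- **[αA]** The function $s$ is smooth on $[0,1]$, equals $1$ for $x\ge1$, and has $s'(1^-)\neq0$. An example is $\min(x^\alpha,1)$.
- **[αB]** The function $s$ is smooth on $[0,\infty)$ and tends to $1$, and each derivative decays at least exponentially. An example is $1-e^{-x^\alpha}$.

## IV. Features of the ramp response

Let $\mathcal C$ be the set of isotropic states with the initial angular-momentum distribution, that is, with $\int f\,dA=\mathcal A_{\rm i}(\ell)$ for almost every $\ell$. The energy $E_U$ has a unique minimizer $f_U$ in $\mathcal C$, which we call the *frozen state*. Define

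$$Q_\infty=E_{U_{\rm f}}[f_{U_{\rm f}}]-e(U_{\rm f}).\tag{4}$$

**(R1) The floor.** Every protocol has $Q\ge Q_\infty$. For $D=1$, $Q_\infty=0$. For $D=2,3$, $Q_\infty=0$ if and only if, for every $y>0$, the set

$$\{\ln r:\ r^D\rho(r)>y\}\tag{5}$$

has the same length for the initial and final ground-state densities.

A pure change of radius translates $r^D\rho$ along the $\ln r$ axis and satisfies this condition. A single-radius ansatz therefore cannot detect the floor.

**(R2) Positivity and size.** Let $w=w_b$.

(a) For $D=3$ and any $U_{\rm i}\ne U_{\rm f}$, we have $\liminf_{b\to0}Q_\infty>0$.

(b) For $D=2,3$, any $b$, and $U_{\rm i}=0$, we have $Q_\infty=cU_{\rm f}^2+O(U_{\rm f}^3)$ with $c>0$.

(c) Let $D=3$ and $U_{\rm i}=0$, and let $Q(0)$ be the sudden-quench heat. With $d_j=j/[(4j^2-1)(4j^2-9)(4j^2-25)]$,

$$\lim_{b\to0}\ \lim_{U_{\rm f}\to0}\frac{Q_\infty}{Q(0)}=\frac{\sum_{j=3,5,7,\dots}d_j^2/j}{\sum_{j\ge2}d_j^2}\approx0.0061 .\tag{6}$$

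The limit $b\to0$ gives a Hartree equation of state of the form used in Ref. [1]. For the ramp $1-e^{-x}$, the single-mode prediction of that work at weak coupling is $Q/Q(0)=1/(1+4\tau^2)$. This falls below the floor (6) at $\tau\approx6.4$, about one trap period.

**(R3) Power laws.** Assume that the mean field does not destroy the convexity of the trap:

$$1+U\,\partial_r^2(w*\rho_{f_U})>0\quad\text{for all }r\text{ and all }U\text{ between }U_{\rm i}\text{ and }U_{\rm f}.\tag{7}$$

This is automatic when $\max(U_{\rm i},U_{\rm f})\,|w''(0)|<1$. The following then hold for large $\tau$, with constants independent of $\tau$.

For [αB] ramps there are $c,C>0$ such that

$$c\,\tau^{-2\alpha}\le Q(\tau)-Q_\infty\le C\tau^{-2\alpha}.\tag{8}$$

For [1A] ramps, $Q-Q_\infty=O(\tau^{-2})$. For [αA] ramps with $\alpha\ge2$,

$$Q(\tau)=Q_\infty+\frac{M\,[\Delta U\,s'(1^-)]^2}{2\tau^2}+\sum_{k=3}^{\alpha}\frac{c_k}{\tau^k}+O(\tau^{-\alpha-1}).\tag{9}$$

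Any oscillation in $\tau$ is thus of order $\tau^{-\alpha-1}$ at most.

The coefficient $M$ is positive and is determined by the frozen states. Let $a_\ell(r)$ be the area that $f_U$ occupies on sheet $\ell$ at radii below $r$. Put $n_\ell=\partial_ra_\ell$ and $v_\ell=-\partial_Ua_\ell/n_\ell$. Then, at $U=U_{\rm f}$,

$$M=\int m(d\ell)\int dr\,n_\ell v_\ell^2\ \ge\ \Big(\frac{d\sigma}{dU}\Big)^2,\tag{10}$$

where $\sigma$ is the root-mean-square radius of $f_U$. Equality holds exactly when $v_\ell(r)/r$ is independent of $r$ and $\ell$. Radius dynamics therefore gives a lower bound on the amplitude, attained only for a uniform dilation.

## V. Angular momentum and the floor

*The frozen state.* The set $\mathcal C$ is convex. Sequences of bounded energy are tight, so their weak limits remain in $\mathcal C$. Since $E_U$ is lower semicontinuous, a minimizer $f_U$ exists.

Any minimizer also minimizes the linear functional $\int h[f_U]f$ on $\mathcal C$. On almost every sheet it therefore fills a sublevel set of $h[f_U]$. Thus every minimizer takes only the values $0$ and $1$. The average of two minimizers is again a minimizer, by convexity, which proves uniqueness.

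*Proof of (R1).* By uniqueness, the solution of Eq. (3) is isotropic. Its mean field is central, so $\ell$ is conserved along each trajectory and $f(t)\in\mathcal C$. This gives $Q\ge Q_\infty$.

The floor vanishes exactly when the final ground state belongs to $\mathcal C$. For $D=1$ it always does. For $D=2,3$, let $\lambda(y)$ be the length of $\{\ln r:r^2p_F^2>y\}$ in a Thomas–Fermi state. The occupied area is

$$\mathcal A(\ell)=2\int\frac{dr}r\sqrt{(r^2p_F^2-\ell)_+}=\int_\ell^\infty\frac{\lambda(y)\,dy}{\sqrt{y-\ell}} .$$

This Abel transform is injective, because

$$\int_y^\infty\frac{\mathcal A(\ell)\,d\ell}{\sqrt{\ell-y}}=\pi\int_y^\infty\lambda(y')\,dy' .$$

Since $r^D\rho\propto(rp_F)^D$, the criterion (5) follows.

*Short-range repulsion.* Consider first the contact functional $W_0=\frac12\int\rho^2dx$ in $D=3$. Its ground state obeys

$$\tfrac12p_F^2+\gamma p_F^3=\tfrac12(R^2-r^2),\qquad\gamma=U/6\pi^2 .$$

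Write $p_0=p_F(0)$, $\kappa=p_F/p_0$, $z=r/R$ and $\beta=1-p_0^2/R^2$. The profile and its normalization become

$$(1-\beta)\kappa^2+\beta\kappa^3=1-z^2,\qquad (p_0R)^3\int_0^1z^2\kappa^3dz=\frac{3\pi}2 .\tag{11}$$

As $y\to0$, we have $\lambda(y)=\ln(p_0R/\sqrt y)+o(1)$. Two ground states with the same angular-momentum distribution thus have the same $p_0R$, and hence the same integral in Eq. (11).

For $0<z<1$, $\kappa$ increases strictly with $\beta$. The two states therefore share $\beta$, and consequently $p_0$, $R$ and $\gamma=\beta R^2/2p_0^3$. Different couplings always give different distributions.

Now let $W_b$ be the form associated with $w_b$. It is half the squared $L^2$ norm of a Gaussian smoothing of $\rho$. Hence $W_b\le W_0$, and $\liminf W_b[f_b]\ge W_0[f]$ when $b\to0$ and $f_b\to f$ weakly with bounded energy. It follows that ground-state energies converge, and that states with vanishing excess energy converge weakly to the contact ground state.

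Suppose $Q_\infty\to0$ along a sequence $b\to0$. Then $f_{\rm i}$ and $f_{U_{\rm f}}$ converge to the contact ground states at $U_{\rm i}$ and $U_{\rm f}$. These limits would have the same distribution of $\ell$, which we have just excluded. This proves (R2a).

*Weak coupling.* Let $U_{\rm i}=0$. The state $f_{\rm i}$ fills $h_0<\mu_0$ and has density $\rho_0$. With $\varphi=w*\rho_0$,

$$E_U[f]=\int(h_0+U\varphi)f-UW[f_{\rm i}]+UW[f-f_{\rm i}].$$

The last term is nonnegative. The minimizer of the first term, with or without the constraint $\mathcal C$, differs from $f_{\rm i}$ only in a shell of thickness $O(U)$. The last term is $O(U^3)$ on that minimizer. To second order, both minima are therefore those of an ideal gas in the added potential $U\varphi$, up to the common constant $-UW[f_{\rm i}]$.

Let $\langle\cdot\rangle$ denote a time average over an orbit. Let ${\rm Var}$ denote the variance over the whole Fermi surface, whose density of states is $\mathcal N_F$.

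Without the constraint, the chemical potential shifts by $U$ times the Fermi-surface mean of $\varphi$. The energy falls below $E_U[f_{\rm i}]$ by $\frac12U^2\mathcal N_F{\rm Var}\,\varphi$. Within $\mathcal C$, each sheet has its own shift $U\langle\varphi\rangle$, and the gain is only $\frac12U^2\mathcal N_F{\rm Var}(\varphi-\langle\varphi\rangle)$; see Eq. (13) below. Subtracting gives

$$Q(0)=\tfrac12U_{\rm f}^2\mathcal N_F{\rm Var}\,\varphi+O(U_{\rm f}^3),\qquad Q_\infty=\tfrac12U_{\rm f}^2\mathcal N_F{\rm Var}\langle\varphi\rangle+O(U_{\rm f}^3).\tag{12}$$

The second formula is the trapped analogue of the anomalous term of Ref. [6].

The Fermi surface projects onto the disk $|\xi|\le\mu_0$. Its orbits are circles, on which $r^2=\mu_0+|\xi|\cos2t$. For a Gaussian potential, $\varphi$ is an entire function of $r^2$. If $\langle\varphi\rangle$ were constant, its Taylor series would force $\varphi$ to be odd about $r^2=\mu_0$, up to a constant. It would then be bounded as $r^2\to-\infty$.

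At $r=iy$, however, $\varphi$ is proportional to $e^{y^2/2b^2}$ times the Fourier transform, at $y/b^2$, of a one-dimensional marginal of $\rho_0e^{-x^2/2b^2}$. The transform of a nonzero compactly supported function cannot have Gaussian decay. Hence ${\rm Var}\langle\varphi\rangle>0$, which proves (R2b).

For $D=3$, the weight on the disk is uniform, and $\varphi\to\rho_0$ uniformly as $b\to0$. With $\xi_1=-\mu_0\cos\psi$, we have $\rho_0\propto\cos^3(\psi/2)$. Expand this in the functions $\sin j\psi/\sin\psi$, which are orthonormal on the disk. The identity

$$8\cos^3\tfrac\psi2\,\sin\psi=2\sin\tfrac\psi2+3\sin\tfrac{3\psi}2+\sin\tfrac{5\psi}2$$

gives the coefficients

$$\frac2\pi\int_0^\pi\cos^3\tfrac\psi2\,\sin j\psi\,\sin\psi\,d\psi=(-1)^{j-1}\frac{384}\pi d_j .$$

The circular average of the $j$th basis function vanishes for even $j$. For odd $j$ it is the Legendre polynomial $P_{(j-1)/2}(2|\xi|^2/\mu_0^2-1)$. These polynomials are orthogonal and have mean square $1/j$. Equation (12) now gives Eq. (6), whose rapidly convergent sums are $2.777\times10^{-8}$ and $4.563\times10^{-6}$.

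## VI. Fermi-surface dynamics and the power laws

We construct a moving Fermi sea that solves Eq. (3) to any prescribed order in $1/\tau$. We then show that the energy of the true solution relative to this sea changes by at most a bounded factor, apart from a negligible error. The construction adapts Berry's adiabatic iteration [10], with a classical generator of the type used in Ref. [11]. The relative energy draws on the rearrangement method for Vlasov stability [12].

*Fermi seas on sheets.* Consider one-particle Hamiltonians

$$h=h_0+V(r)-B(\xi,\ell),\qquad 0\le\ell\le\ell_*,$$

depending smoothly on a parameter $\theta$. Here $V$ is smooth and bounded with all derivatives, and $\inf(1+V'')>0$. The function $B$ is smooth, small in $C^2$, and supported in a fixed compact set that excludes the origin.

Choose $\mu(\ell)$ so that $\{h<\mu(\ell)\}$ has area $\mathcal A_{\rm i}(\ell)$, and put $G=h-\mu$. The indicator $g$ of $\{G<0\}$ is the *sea* of $h$. The curves $G=0$ are its *Fermi curves*. Appendix 1 proves three facts.

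**(F1)** The level curves of $h$ are single closed orbits with bounded period $T$. Away from the origin, $T$ and the orbit averages of smooth functions are smooth in energy, $\ell$ and $\theta$, including at the bottom of each well.

**(F2)** The function $\mu$ is smooth, and the Fermi curves avoid the origin. With averages taken on these curves,

$$\partial_\theta\mu=\langle\partial_\theta h\rangle,\qquad\partial_\theta\!\int Fg=-{\rm Cov}(F,\partial_\theta h),\tag{13}$$

where ${\rm Cov}(F,F')=\int m(d\ell)\,T\,[\langle FF'\rangle-\langle F\rangle\langle F'\rangle]$.

**(F3)** Under condition (7), and for small $B$, the functional $E_U[f]-\int Bf$ has a unique minimizer $g$ in $\mathcal C$. It is the sea of $h=h[g]-B$. This $h$ depends smoothly on $U$ and on any parameters in $B$.

*Relative energy.* Let $g$ be the sea of $h[g]-B$. Take $f\in\mathcal C$ and write $\delta f=f-g$. Since $\int\mu(\ell)\delta f=0$ and $G\,\delta f\ge0$,

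$$K:=E_U[f]-E_U[g]-\int B\,\delta f=\int|G|\,|\delta f|+UW[\delta f].\tag{14}$$

On a sheet, the set $|G|<y$ has area at most $2yT_{\max}$. If $d=\int|\delta f|\,dA$, then $|\delta f|\le1$ implies

$$\int|G|\,|\delta f|\,dA\ge\int_0^\infty(d-2yT_{\max})_+\,dy=\frac{d^2}{4T_{\max}} .$$

The measure $m$ is finite on $[0,\ell_*]$, so the Cauchy–Schwarz inequality gives

$$\|\delta f\|_1^2\le CK.\tag{15}$$

This inequality plays the role of a spectral gap.

*Moving the sea.* Let $z(t)$ be the orbit of $h$ starting at $z$, and define

$$S_h[F](z)=\frac1T\int_0^Tt\,\big(F-\langle F\rangle\big)(z(t))\,dt .$$

By (F1), this is smooth away from the origin. Integration by parts gives $\{S_h[F],h\}=F-\langle F\rangle$.

Fix a smooth cutoff $\chi(h_0)$, compactly supported away from the origin. Choose it to equal $1$ on $|G|\le\delta$ for all seas under consideration, where $\delta>0$ is small. Put $A=\chi S_h[\partial_\theta h]$. Then

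$$|\partial_\theta G+\{G,A\}|\le C|G|.\tag{16}$$

Indeed, where $|G|\le\delta$, the left side is the difference between the values of $\langle\partial_\theta h\rangle$ at energies $h(z)$ and $\mu(\ell)$. Fact (F1) bounds this difference by $C|G|$. Elsewhere the left side is bounded. It follows that the Hamiltonian flow of $A$ preserves the sign of $G$, and so carries the sea along as $\theta$ changes.

*Iteration.* Treat $u_k=d^kU/dt^k$ as independent variables, small for $k\ge1$. Let $\mathcal D=\sum_ku_{k+1}\partial_{u_k}$, and start with $B_0=0$. Given $B_n(u_0,\dots,u_n)$, let $g_n$ and $h_n$ be supplied by (F3), and define

$$A_k=\chi S_{h_n}[\partial_{u_k}h_n],\qquad B_{n+1}=\sum_{k=0}^nu_{k+1}A_k=\chi S_{h_n}[\mathcal Dh_n].\tag{17}$$

During a ramp, $g_n$ is transported by the flow of $B_{n+1}$.

Say that a smooth function has *order* $j$ if it is $O(\epsilon^j)$ under the substitution $u_k\to\epsilon^ku_k$. This is a condition on Taylor coefficients. Phase-space derivatives preserve it, and $\mathcal D$ raises the order by one.

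We claim that $B_{n+1}-B_n$ has order $n+1$. This is clear for $n=0$. Suppose that $B_n=B_{n-1}+\epsilon^nY$ after the substitution. Apply smooth dependence to the family $B_{n-1}+\theta Y$, and set $\theta=\epsilon^n$. This shows that $h_n-h_{n-1}$ has order $n$, and likewise that $S_{h_n}-S_{h_{n-1}}$ raises the order by $n$. Both terms in

$$B_{n+1}-B_n=\chi S_{h_n}[\mathcal D(h_n-h_{n-1})]+\chi(S_{h_n}-S_{h_{n-1}})[\mathcal Dh_{n-1}]$$

therefore have order $n+1$, which proves the claim.

Now fix $n=\alpha+1$. Write $g,h,B$ for $g_n,h_n,B_n$, and put $B_+=B_{n+1}$ and $\mathcal R=B_+-B$. With $\nu=\sum_{k=1}^{n+1}|u_k|^{1/k}$,

$$\|B\|_{C^1}\le C\nu,\qquad\|\mathcal R\|_{C^1}\le C\nu^{n+1}.\tag{18}$$

During either type of ramp, $\nu\le C/\tau$ and $\int\nu\,dt\le C$.

*Stability during the ramp.* Insert the true solution $f(t)$ into Eq. (14). Write $\varphi=w*\rho_g$ and $\delta\varphi=w*\rho_{\delta f}$. We repeatedly use $\int\{G,F\}g=0$, which holds because $\{G,F\}$ averages to zero on each orbit of $h$.

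The transport equations for $f$ and $g$ give

$$\dot K=\int(\dot U\varphi-\dot B)\,\delta f+\dot UW[\delta f]+\int\{h[f],B\}f .$$

We have $h[f]=G+\mu+B+U\delta\varphi$ and $\dot G=\dot U\varphi+U\dot\varphi-\dot B-\dot\mu$. The symmetry of $w$ also gives $\int\dot\varphi\,\delta f=\int\{\delta\varphi,B_+\}g$. Substitution yields the exact identity

$$\begin{aligned}\dot K={}&\int(\dot G+\{G,B_+\})\,\delta f+\dot UW[\delta f]+U\!\int\{\delta\varphi,B\}\,\delta f\\&-\int\{G,\mathcal R\}\,\delta f-U\!\int\{\delta\varphi,\mathcal R\}\,g .\end{aligned}\tag{19}$$

By Eq. (16), the first term is bounded in magnitude by $C\nu K$. Since $\|\delta\varphi\|_{C^k}\le C_k\|\delta f\|_1$, the next two are bounded by $C\nu\|\delta f\|_1^2$. The last two are bounded by $C\nu^{n+1}\|\delta f\|_1$. Equation (15) gives

$$|\dot K|\le C\nu K+C\nu^{n+1}\sqrt K .$$

Gronwall's inequality, applied in both time directions, shows that throughout the ramp

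$$C^{-1}\sqrt{K(0)}-C\tau^{-\alpha-1}\le\sqrt{K(t)}\le C\sqrt{K(0)}+C\tau^{-\alpha-1}.\tag{20}$$

*The start of the ramp.* Say that the parameters are *at rest* when $u_k=0$ for all $k\ge1$. At rest, $B=0$ and $g=f_U$.

At $t=0^+$, the variables $u_1,\dots,u_{\alpha-1}$ vanish, $u_\alpha=\alpha!\,\Delta U\,\tau^{-\alpha}$, and the higher ones are $O(\tau^{-\alpha-1})$. Thus $G$ differs uniformly by $O(\tau^{-\alpha})$ from its value at rest. The states $g$ and $f_{\rm i}$ differ only where $|G|\le C\tau^{-\alpha}$, a set of measure $O(\tau^{-\alpha})$. Hence $K(0)\le C\tau^{-2\alpha}$.

For the lower bound, let $\psi_k$ be $\partial_{u_k}G$ at rest, restricted to the Fermi curves. We show that none of $\psi_0,\dots,\psi_n$ vanishes identically.

Suppose $\psi_{k+1}=0$ with $k<n$. By Eq. (13), the density does not change to first order in $u_{k+1}$. Equations (17) and (18) then give $\partial_{u_{k+1}}h=-\partial_{u_{k+1}}B=-A_k$ at rest. So $A_k$ is constant on each Fermi curve, and $\psi_k=\{A_k,h\}=0$ there.

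It remains to exclude $\psi_0=0$. In that case $\partial_Uh=w*\rho$ is constant on every Fermi curve. Each Fermi curve spans the same radii as the region it encloses, so $\nabla(w*\rho)=0$ throughout the cloud. But

$$\int dx\,\rho\;x\cdot\nabla(w*\rho)=\tfrac12\iint dx\,dy\,|x-y|\,w'(|x-y|)\,\rho(x)\rho(y)<0,$$

because $w'\le0$ and $w''(0)=-\int q_1^2\hat w\,dq<0$. This is a contradiction.

Now take the bounded test function $F=\partial_{u_\alpha}h$ at rest. Since $\psi_\alpha$ is continuous and not identically zero, ${\rm Cov}(F,F)>0$. At $t=0^+$, Eq. (13) gives

$$\int F\,\delta f=u_\alpha{\rm Cov}(F,F)+O(\tau^{-\alpha-1}).$$

Therefore $\|\delta f\|_1\ge c\tau^{-\alpha}$ initially. Equations (15) and (20) show that, throughout the ramp,

$$c\,\tau^{-2\alpha}\le K(t)\le C\tau^{-2\alpha}.\tag{21}$$

*Smoothed [B] ramps.* As $t\to\infty$, we have $B\to0$ and $g\to f_{U_{\rm f}}$. Hence $K\to Q-Q_\infty$, and Eq. (21) proves Eq. (8).

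*Kinked [A] ramps.* The energy is constant after $t=\tau$. At $t=\tau^-$,

$$Q-Q_\infty=\big(E_{U_{\rm f}}[g]-E_{U_{\rm f}}[f_{U_{\rm f}}]\big)+\int B\,\delta f+K.\tag{22}$$

The last two terms are $O(\tau^{-\alpha-1})$ and $O(\tau^{-2\alpha})$. The first is a smooth function of $u_1,\dots,u_n$, and hence of $1/\tau$. It has its minimum, zero, at rest, so it equals $\frac12Mu_1^2+O(\tau^{-3})$ for some $M$. This proves the [1A] bound and the form of Eq. (9).

To identify $M$, let $A=A_0$ at rest, so that $\partial_{u_1}B=A$ there. Reversing the orbit in the definition of $S_h$ shows that $A$ is odd in $p_r$. By Eq. (13), it causes no first-order change of density. The linearized self-consistency equation has a unique solution (Appendix 1), so $\partial_{u_1}h=-A$ at rest.

Since $h[g]-B$ is constant on each Fermi curve, $\partial_{u_1}E_U[g]=-{\rm Cov}(B,\partial_{u_1}h)$. Differentiating once more at rest gives

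$$M={\rm Cov}(A,A)=\int m(d\ell)\,T\langle A^2\rangle .$$

This is positive because $\{A,h\}=\psi_0\not\equiv0$ on the Fermi curves.

Write a Fermi curve as $p_r=\pm p_\ell(r)$, so that $n_\ell=2p_\ell$. The flow of $A$ carries the flux $\int_{-p_\ell}^{p_\ell}\partial_{p_r}A\,dp_r=2A(r,p_\ell)$ through radius $r$. Thus $v_\ell=A(r,p_\ell)/p_\ell$, and

$$T\langle A^2\rangle=2\int\frac{A^2}{p_\ell}\,dr=\int n_\ell v_\ell^2\,dr .$$

Finally, $\sigma\,d\sigma/dU=\int m(d\ell)\int r\,v_\ell n_\ell\,dr$. The Cauchy–Schwarz inequality gives Eq. (10) and its equality condition. This completes the proof of (R3).

## VII. Discussion; Open questions

### A. Summary and context

The heat of a large collisionless Fermi gas has two parts. The floor is the cost of keeping the initial angular-momentum distribution, and depends only on the endpoints of the ramp. The remainder is stored in radial motion and obeys the exponents proposed in Ref. [1]. In one dimension there is no floor, so Eqs. (8) and (9) establish those laws for $Q$ itself.

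The Fermi-liquid calculation of Ref. [1] is hydrodynamic. It assumes a locally spherical Fermi surface, and so does not retain the conservation laws behind the floor. That description is appropriate for a superfluid or for a gas with frequent collisions. A collisionless normal gas instead supports deformations of its Fermi surface [13].

The floor also limits ramp optimization. Within the Vlasov description, even an isotropic modulation of the trap leaves the state in $\mathcal C$. Reaching the ground state when $Q_\infty>0$ requires collisions or broken rotational symmetry.

### B. Open questions

We have taken $N\to\infty$ before $\tau\to\infty$. At finite $N$, collisions exchange angular momentum and should eventually erode the floor. We have not determined that time scale, and our results do not conflict with the few-particle numerics of Ref. [1].

The floor bound holds at every repulsive coupling, whereas the power laws require condition (7). Without it, the radial potential may develop several wells, and separatrix crossings may change the law. We have also not proved the power laws for a strictly zero-range interaction.

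For [B] ramps we obtained the exponent but not an exact amplitude, and for [1A] ramps only an upper bound. Improving these would require following the phases of the excited modes through the ramp. Anisotropic traps, where angular momentum is not conserved, need a different analysis.

## Appendix: Regularity and the large-$N$ limit

### 1. Orbits and Fermi curves

*Proof of (F1).* A smooth radial function is a smooth function of $r^2=h_0+\xi_1$ [14]. Thus $h$ is smooth in $(\xi,\ell)$ away from the origin.

For $B=0$, the radial potential $r^2/2+V+\ell/2r^2$ has second derivative at least some $c>0$. Each sheet with $\ell>0$ therefore has exactly one critical point, a nondegenerate minimum. The sheet $\ell=0$ has none away from the origin. Sturm comparison applied to $\dot r$ gives $T\le2\pi/\sqrt c$.

A small $C^2$ perturbation supported away from the origin preserves this structure. It changes only a compact family of orbits, so the periods remain bounded.

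For a nonstationary orbit, smoothness of the return time follows from the implicit function theorem. Near a minimum, the Morse lemma with parameters gives coordinates $y$ in which $h=h_{\min}+|y|^2$ and $dA=J\,d^2y$, with $J>0$ smooth. At energy $E$,

$$T\langle F\rangle=\tfrac12\int_0^{2\pi}(FJ)(\varrho\cos\phi,\varrho\sin\phi)\,d\phi,\qquad\varrho^2=E-h_{\min}.$$

This is smooth and even in $\varrho$, and hence smooth in $\varrho^2$ [14]. All these arguments allow the parameter to lie in a Banach space.

*Proof of (F2).* The area $\mathcal A(E,\ell)$ of $\{h<E\}$ satisfies

$$\partial_E\mathcal A=T>0,\qquad\partial_\theta\mathcal A=-T\langle\partial_\theta h\rangle .$$

By (F1), it is smooth for $\ell>0$, up to $E=h_{\min}$.

For small $\ell$, the prescribed area is bounded away from zero. The Fermi curves then stay away from the origin and encircle $\xi=0$. Stokes' theorem gives

$$\mathcal A+\pi\sqrt\ell=\tfrac12\oint h_0\,d(\arg\xi),$$

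and the right side is smooth up to $\ell=0$. The same statements apply to $\mathcal A_{\rm i}$, by condition (7) at $U_{\rm i}$. The term $\pi\sqrt\ell$ therefore cancels from the equation $\mathcal A(\mu,\ell)=\mathcal A_{\rm i}(\ell)$.

The implicit function theorem now gives a smooth $\mu$ on $[0,\ell_*]$, with $\partial_\theta\mu=\langle\partial_\theta h\rangle$. Displacing a Fermi curve changes $\int Fg\,dA$ at the rate $T\langle F(\partial_\theta\mu-\partial_\theta h)\rangle$. Integration over $\ell$ gives Eq. (13).

*Proof of (F3).* Write $w=\omega*\omega$, where $\hat\omega\propto\sqrt{\hat w}$. All derivatives of $\omega$ lie in $L^2$. For real radial $\eta\in L^2(\mathbb R^D)$, every derivative of $\omega*\eta$ is therefore bounded by a constant times $\|\eta\|_2$, and tends to zero at infinity.

Let $g_\eta$ be the sea of $h_0+U\omega*\eta-B$. We solve the self-consistency equation

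$$\eta-\omega*\rho_{g_\eta}=0 .$$

At $B=0$, the frozen state supplies a solution. By condition (7) and (F1)–(F2), the left side is a smooth $L^2$-valued function near this solution. Its derivative in $\eta$ is a bounded symmetric operator with quadratic form

$$\|\zeta\|_2^2+U\,{\rm Cov}(\omega*\zeta,\omega*\zeta)\ge\|\zeta\|_2^2 .$$

It is therefore invertible, and the implicit function theorem gives a smooth local solution in $U$ and the parameters of $B$.

Equation (14) shows that any such solution is the unique minimizer of $E_U[f]-\int Bf$ in $\mathcal C$. The local solutions consequently agree on overlaps. Compactness of the coupling interval makes the bounds uniform.

### 2. From the Schrödinger equation to Eq. (3)

The Vlasov limit for fermions goes back to Ref. [15]. We include a proof that covers our initial states and time-dependent coupling.

*Initial state.* We use Theorems 1.1 and 1.2 of Fournais, Lewin and Solovej [16]. For the Hamiltonian (1), whose Thomas–Fermi minimizer is unique, they give two statements:

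- $E_N(U)/N\to e(U)$.
- The $k$-particle Wigner functions of any sequence of ground states at $U_{\rm i}$ converge to $f_{\rm i}^{\otimes k}$, when tested against smooth functions bounded with all derivatives.

For such a test function $a(x,p)$, let ${\rm Op}(a)$ be its Weyl quantization, and define

$$X(a)=\frac1N\sum_j{\rm Op}(a)_j,\qquad\Delta_t(a)=\Big\|\Big(X(a)-\int af(t)\Big)\Psi_N(t)\Big\| .$$

The cases $k=1,2$ give $\Delta_0(a)\to0$.

*Propagation.* Fix $t$, and let $a_s$ be $a$ composed with the Vlasov flow from time $s$ to time $t$. Then $\partial_sa_s+\{a_s,h[f]\}=0$, and $\int a_sf(s)$ is constant. On bounded time intervals $\|a_s\|_{C^k}\le C_k\|a\|_{C^k}$, because the derivatives of $h[f]$ of order two and higher are bounded.

Put $Y_q=X(e^{iq\cdot x})-\int e^{iq\cdot x}f(s)$. Up to a scalar,

$$H_N(s)=\sum_j{\rm Op}(h[f])_j+\frac{UN}2\int dq\,\hat w(q)\,Y_qY_{-q}.$$

By the semiclassical commutator estimate [17], the one-body term cancels $X(\partial_sa_s)$ in the Heisenberg derivative of $X(a_s)$, up to an error of norm $C\hbar\|a\|_{C^d}$. Here $d$ is fixed, and the cancellation is exact for $h_0$.

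For the other term, set $Z_q=(iN/\hbar)[Y_q,X(a_s)]$. Conjugation by $e^{iq\cdot x}$ shifts momentum by $\hbar q$. The Calderón–Vaillancourt bound [17] therefore gives $\|Z_q\|\le C|q|\,\|a\|_{C^d}$. Moreover,

$$\frac{iN}\hbar[Y_qY_{-q},X(a_s)]=Z_qY_{-q}+Z_{-q}Y_q+[Y_q,Z_{-q}].$$

The last commutator has norm at most $C|q|\,\|a\|_{C^d}/N$, since operators on different particles commute. Duhamel's formula gives

$$\Delta_t(a)\le\Delta_0(a_0)+C\|a\|_{C^d}\Big[\hbar+\frac1N+\int_0^t\Lambda(s)\,ds\Big],$$

where $\Lambda(s)=\int dq\,|q|\,\hat w(q)\,\Delta_s(e^{iq\cdot x})$.

Take $a=e^{iq\cdot x}$ and integrate against $|q|\hat w(q)$. Since $\hat w$ decays rapidly, dominated convergence and Gronwall's inequality give $\Lambda(t)\to0$ for every $t$. Hence $\Delta_t(a)\to0$ for every test function.

*Energy.* The many-body energy obeys

$$\frac d{dt}\frac{\langle H_N\rangle}N=\dot U\left[\frac12\int dq\,\hat w(q)\,\big\|X(e^{iq\cdot x})\Psi_N\big\|^2-\frac{w(0)}{2N}\right].$$

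The bracket is bounded uniformly in $N$ and $t$, and converges to $W[f(t)]$. The Vlasov energy obeys $dE_U[f]/dt=\dot UW[f]$. Since $\dot U$ is integrable, dominated convergence applies on the whole half-line $t\ge0$. Together with the convergence of the initial and final ground-state energies, this proves Eq. (3).

## References

[1] M. Haque and F. E. Zimmer, *Slow interaction ramps in trapped many-particle systems: universal deviations from adiabaticity*, arXiv:1110.0840. See also F. E. Zimmer and M. Haque, arXiv:1012.4492.

[2] M. Eckstein and M. Kollar, New J. Phys. **12**, 055012 (2010).

[3] S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).

[4] Z. Gang and P. Grech, arXiv:1508.02351; S. Bachmann and S. Schraven, arXiv:2611.02231.

[5] J.-S. Bernier, G. Roux, and C. Kollath, Phys. Rev. Lett. **106**, 200601 (2011); S. S. Natu, K. R. A. Hazzard, and E. J. Mueller, Phys. Rev. Lett. **106**, 125301 (2011).

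[6] W. Kohn and J. M. Luttinger, Phys. Rev. **118**, 41 (1960).

[7] P. Young, Astrophys. J. **242**, 1232 (1980).

[8] W. Nörenberg, Phys. Lett. B **104**, 107 (1981).

[9] R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[10] M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).

[11] C. Jarzynski, Phys. Rev. A **88**, 040101(R) (2013).

[12] M. Lemou, F. Méhats, and P. Raphaël, arXiv:0904.2443; M. Lemou, arXiv:1509.08287.

[13] M. Urban and P. Schuck, arXiv:cond-mat/0509373.

[14] H. Whitney, Duke Math. J. **10**, 159 (1943).

[15] H. Narnhofer and G. L. Sewell, Commun. Math. Phys. **79**, 9 (1981); H. Spohn, Math. Methods Appl. Sci. **3**, 445 (1981).

[16] S. Fournais, M. Lewin, and J. P. Solovej, *The semi-classical limit of large fermionic systems*, Calc. Var. Partial Differ. Equ. **57**, 105 (2018); arXiv:1510.01124.

[17] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012), Chapter 4.
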